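# A short proof of the product Erdős–Ko–Rado theorem for cross-$t$-intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bao and Ji on the maximum product of the sizes of two cross-$t$-intersecting uniform families, $t\ge3$, including all cases of equality. The multivariate inequalities of the original proof are replaced by the fact that $2/(t+2)>t/(t^2-1)$ for $t\ge 3$. One further estimate gives the case $t=2$, recently settled by Bao, Ji and Xiang.

## 1. Introduction

Two families $\mathcal A,\mathcal B$ are *cross-$t$-intersecting* if $|A\cap B|\ge t$ for all $A\in\mathcal A$ and $B\in\mathcal B$.

**Theorem.** *Let $k,l\ge t\ge2$, put $d=\max\{k,l\}-t$, and let $\min\{m,n\}\ge(t+1)(d+1)$. If $\mathcal A\subseteq\binom{[n]}k$ and $\mathcal B\subseteq\binom{[m]}l$ are cross-$t$-intersecting, then*
$$|\mathcal A||\mathcal B|\le\binom{n-t}{k-t}\binom{m-t}{l-t}.$$
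*Equality holds if and only if one of the following holds.*

- (i) *$\mathcal A=\{A\in\binom{[n]}k:T\subseteq A\}$ and $\mathcal B=\{B\in\binom{[m]}l:T\subseteq B\}$ for some $t$-set $T\subseteq[\min\{m,n\}]$.*
- (ii) *$k=l>t$, $m=n=(t+1)(k-t+1)$, and $\mathcal A=\mathcal B=\{A\in\binom{[n]}k:|A\cap T|\ge t+1\}$ for some $(t+2)$-set $T\subseteq[n]$.*

**Previous work.** Tokushige [11] conjectured the inequality for $m=n$. The case $t=1$ of his conjecture is a theorem of Matsumoto and Tokushige [9]. After partial results in [4, 6, 11], the case $k=l$ was proved by Zhang and Wu [13] for $t\ge3$ and by Tanaka and Tokushige [10] for $t=2$. He, Li, Wu and Zhang [8] proved the conjecture for $t\ge3$ and all $k,l$. The Theorem as stated is due to Bao and Ji [2] for $t\ge3$, and to Bao, Ji and Xiang [3] for $t=2$. Wu and Feng [12] proved the analogue for biased measures.

The proofs in [2] and [3] use the generating set method of Ahlswede and Khachatrian [1]. They rest on three and five technical inequalities respectively, in up to seven variables, whose verification takes several pages.

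**What is new.** Our contribution is a simpler proof. It uses no generating sets, none of those technical inequalities, and no earlier intersection theorem. The savings come from three observations.

1. The case $m\ne n$ follows from the case $m=n$ by slicing.
2. For $m=n$, the two natural exchanges between the families give linear inequalities with a very simple solution, namely (5) below.
3. The hypothesis is symmetric in the two families. Applying (5) to the right one of them leaves only three configurations when $t\ge3$, and each is settled in a few lines.

Several ingredients are known, and we reprove them. Shifting comes from [5]. The exchange and the shadow count are those of [1, 13]. An unsimplified form of (5) is used in [2] for two boundary subcases. Our parameter $s$ is the largest "necessary intersection point" in the sense of [7]. The union bound in Step 4 also appears in [12], and undoing shifts by a connectivity argument is standard [2, 6].

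Sections 2–4 are a complete proof for $t\ge3$. Section 5 is needed only for $t=2$. We write $A+x$ and $A-x$ for adding and deleting a point.

## 2. Shifted extremal pairs

In Sections 2, 3 and 5 we assume $m=n$. If $d=0$, two nonempty cross-$t$-intersecting families both equal $\{T\}$ for a single $t$-set $T$. So assume $d\ge1$. Since $k+l\le 2(t+d)$,
$$c:=n-k-l+t-1\ \ge\ (t-1)d\ \ge\ 1. \tag{1}$$

Let $\mathcal S_k$ be the family of $k$-sets containing $[t]$, and let $\mathcal F_k$ be the family of $k$-sets with at least $t+1$ points in $[t+2]$. For $k>t$,
$$\frac{|\mathcal S_k\setminus\mathcal F_k|}{|\mathcal F_k\setminus\mathcal S_k|}=\frac{\binom{n-t-2}{k-t}}{t\binom{n-t-2}{k-t-1}}=\frac{n-k-1}{t(k-t)},$$
and hence
$$|\mathcal F_k|\le|\mathcal S_k|,\quad\text{with equality if and only if } n=(t+1)(k-t+1). \tag{2}$$
The same holds for $l$. In particular, the pairs (i) and (ii), which are cross-$t$-intersecting, attain the stated product.

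For $i<j$, the *$ij$-shift* of a family replaces each member $A$ with $j\in A$, $i\notin A$ by $A-j+i$, unless that set is already present. Applied to both families at once, it preserves their sizes and cross-$t$-intersection. Indeed, an intersection can shrink only if one set, say $A$, moves, while the other set $B$ contains $j$ but not $i$ and stays. Then $B-j+i\in\mathcal B$, so $|(A-j+i)\cap B|=|A\cap(B-j+i)|\ge t$.

A shift that changes something lowers the sum of all elements of all members. So finitely many shifts make both families *shifted*, that is, closed under replacing a point of a member by a smaller point outside that member.

Call a cross-$t$-intersecting pair *extremal* if it maximizes $|\mathcal A||\mathcal B|$. An extremal pair has $|\mathcal A||\mathcal B|\ge|\mathcal S_k||\mathcal S_l|>0$. The inequality of the Theorem for $m=n$ follows from the next statement.

**Proposition.** *Every shifted extremal pair $(\mathcal A,\mathcal B)$ is of the form (i) or (ii).*

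### Step 1. Tight pairs

Let $s$ be the least integer such that $|A\cap B\cap[s]|\ge t$ for all $A\in\mathcal A$ and $B\in\mathcal B$. By extremality,
$$\text{if } A\in\mathcal A,\text{ then every $k$-set containing } A\cap[s]\text{ lies in }\mathcal A, \tag{3}$$
and likewise for $\mathcal B$.

Call $(A,B)\in\mathcal A\times\mathcal B$ *tight* if $|A\cap B\cap[s-1]|<t$. Tight pairs exist by the minimality of $s$. A tight pair has $s\in A\cap B$ and $|A\cap B\cap[s]|=t$. It also has $[s]\subseteq A\cup B$: if both sets missed some $z<s$, then $A-s+z\in\mathcal A$ would share only $t-1$ points of $[s]$ with $B$.

Define the *type* of a tight pair to be $(u,v)=(|[s]\setminus A|,\,|[s]\setminus B|)$. Then
$$s=t+u+v,\qquad |A\cap[s]|=t+v,\qquad |B\cap[s]|=t+u.$$
In particular, either coordinate of the type determines the other.

Fix a type $(u,v)$ that occurs. Interchanging $(\mathcal A,k)$ and $(\mathcal B,l)$ if necessary, assume $u\ge v$. Put
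$$K=k-t-v+1,\qquad L=l-t-u+1.$$
These are positive integers, and
$$n-s+1=c+K+L. \tag{4}$$
Let $\mathcal P\subseteq\mathcal A$ and $\mathcal Q\subseteq\mathcal B$ consist of the first and second members, respectively, of the tight pairs of type $(u,v)$. Put
$$a=\frac{|\mathcal A\setminus\mathcal P|}{|\mathcal P|},\qquad b=\frac{|\mathcal B\setminus\mathcal Q|}{|\mathcal Q|}.$$

### Step 2. Two estimates

We show that extremality gives
$$a\le\frac Lc,\qquad b\le\frac Kc, \tag{5}$$
while shiftedness gives
$$a\ge\frac u{t+v}\cdot\frac{n-s+1}{c+L+1}. \tag{6}$$

Let $\mathcal E=\{A\cap[s-1]:A\in\mathcal P\}$, a family of $(t+v-1)$-sets. By (3), $\mathcal P$ consists of all $k$-sets that meet $[s]$ in $E+s$ for some $E\in\mathcal E$. Thus
$$|\mathcal P|=|\mathcal E|\binom{n-s}{K-1}.$$

*Proof of (5).* Let $\mathcal P'$ consist of all $k$-sets $A'$ with $A'\cap[s]\in\mathcal E$. By (4),
$$|\mathcal P'|=|\mathcal E|\binom{n-s}{K}=\frac{c+L}K\,|\mathcal P|.$$
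Take $A'\in\mathcal P'$, say $A'\cap[s]=A\cap[s-1]$ with $A\in\mathcal P$. Then $A'\notin\mathcal A$, because $A'$ shares only $t-1$ points of $[s]$ with a tight partner of $A$. Moreover, if $B\in\mathcal B$ and $|A'\cap B|<t$, then $(A,B)$ is tight. Its type is $(u,v)$ because $|[s]\setminus A|=u$, so $B\in\mathcal Q$.

Hence $(\mathcal A\cup\mathcal P',\ \mathcal B\setminus\mathcal Q)$ is cross-$t$-intersecting, and extremality gives $|\mathcal P'|\,|\mathcal B\setminus\mathcal Q|\le|\mathcal A|\,|\mathcal Q|$. Dividing by $|\mathcal P||\mathcal Q|$, and repeating the argument with the families interchanged, we obtain
$$(c+L)\,b\le K(1+a),\qquad (c+K)\,a\le L(1+b).$$
If $Ka\ge Lb$, the second inequality gives $ca\le L$, so $b/K\le a/L\le1/c$. Otherwise the first gives $cb\le K$, so $a/L\le b/K\le1/c$. This proves (5).

*Proof of (6).* Let $\mathcal E^+=\{E+z:E\in\mathcal E,\ z\in[s-1]\setminus E\}$. Each $E$ has $u$ such extensions, and each extension arises from at most $t+v$ sets $E$. So $|\mathcal E^+|\ge\frac u{t+v}|\mathcal E|$.

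If $E=A\cap[s-1]$ with $A\in\mathcal P$, then $A-s+z\in\mathcal A$ meets $[s]$ in $E+z$. So by (3), every $k$-set that meets $[s-1]$ in a member of $\mathcal E^+$ lies in $\mathcal A$. Such a set has $t+v$ points in $[s-1]$, so it is not in $\mathcal P$. Using (4), we get
$$a\ge\frac{|\mathcal E^+|\binom{n-s+1}{K-1}}{|\mathcal E|\binom{n-s}{K-1}}\ge\frac u{t+v}\cdot\frac{n-s+1}{c+L+1}.$$

### Step 3. We have $u\le1$

Suppose $u\ge2$. Then $s-1\le t+2u-1<(t+1)u$. Since $L\le d+1-u$, we have
$$n-s+1>(t+1)(d+1-u)\ge(t+1)L\qquad\text{and}\qquad L+1\le d\le\frac c{t-1}.$$
Comparing (5) with (6) now gives
$$\frac u{t+v}\le\frac L{n-s+1}\Bigl(1+\frac{L+1}c\Bigr)<\frac1{t+1}\Bigl(1+\frac1{t-1}\Bigr)=\frac t{t^2-1}. \tag{7}$$
The left side is at least $\frac u{t+u}\ge\frac2{t+2}$. So $2(t^2-1)<t(t+2)$, that is, $t(t-2)<2$. This is false for $t\ge3$. For $t=2$, the contradiction is obtained in Section 5.

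### Step 4. The three remaining types

*Type $(0,0)$.* Here $s=t$, so every member of either family contains $[t]$. By (3), we have (i).

*Type $(1,0)$.* Here $s=t+1$. A member $A$ of $\mathcal P$ meets $[s]$ in $[s]-z$ for some $z\le t$, and $A-s+z\in\mathcal A$ meets $[s]$ in $[t]$. Every $B\in\mathcal B$ contains both of these $t$-sets, hence contains $[t+1]$. Since $n-t>(t+1)d$,
$$|\mathcal B|\le\frac{l-t}{n-t}\,|\mathcal S_l|<\frac{|\mathcal S_l|}{t+1}.$$
Every member of $\mathcal A$ contains a $t$-subset of $[t+1]$, so $|\mathcal A|\le(t+1)|\mathcal S_k|$. Thus $|\mathcal A||\mathcal B|<|\mathcal S_k||\mathcal S_l|$, contradicting extremality.

*Type $(1,1)$.* Here $s=t+2$ and $k,l>t$. By (1) and (5), $a,b\le d/c\le1$.

Suppose some member of $\mathcal A$ has only $t$ points in $[s]$. By shiftedness, some member meets $[s]$ in exactly $[t]$. Then $\mathcal B\subseteq\mathcal S_l$, and $\mathcal S_k\subseteq\mathcal A$ by (3). Two sets that both contain $[t]$ do not form a tight pair, so $\mathcal S_k\subseteq\mathcal A\setminus\mathcal P$. Also $\mathcal P\subseteq\mathcal F_k$, and this inclusion is strict because all members of $\mathcal P$ contain $s$. By (2),
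$$|\mathcal A\setminus\mathcal P|\ge|\mathcal S_k|\ge|\mathcal F_k|>|\mathcal P|,$$
contradicting $a\le1$.

Therefore $\mathcal A\subseteq\mathcal F_k$, and in the same way $\mathcal B\subseteq\mathcal F_l$. By (2) and extremality, both inclusions are equalities and $n=(t+1)(k-t+1)=(t+1)(l-t+1)$. This is (ii), and the Proposition is proved. ∎

## 3. Undoing the shifts

Every extremal pair becomes a shifted extremal pair after finitely many shifts. So the following lemma completes the proof for $m=n$.

**Lemma.** *If the $ij$-shift of a cross-$t$-intersecting pair $(\mathcal A,\mathcal B)$ is of the form (i) or (ii), then so is $(\mathcal A,\mathcal B)$.*

*Proof.* After the shift, the families consist of all $k$-sets and all $l$-sets with at least $t+r$ points in a $(t+2r)$-set $T$, where $r\in\{0,1\}$.

The $k$-sets containing exactly one of $i,j$ come in couples $\{C+i,\,C+j\}$. The shift can have changed $\mathcal A$ only on couples where the new family contains $C+i$ but not $C+j$, and $\mathcal A$ contains exactly one set of each such couple. The same holds for $\mathcal B$. Such couples exist only if $i\in T$ and $j\notin T$, so assume this.

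Put $W=[n]\setminus(T+j)$. The relevant sets $C$ are obtained from $T-i$ by deleting $r$ points and adding $k-t-r$ points of $W$. Colour $C$ with $i$ or $j$ according as $C+i$ or $C+j$ lies in $\mathcal A$. Define and colour sets $D$ in the same way, using $l$ and $\mathcal B$.

Call $C$ and $D$ *adjacent* if they are disjoint inside $W$ and, when $r=1$, their deleted points differ. Adjacent sets have $|C\cap D|=t-1$, so they have the same colour.

By (1),
$$|W|=(k-t-r)+(l-t-r)+c\ge(k-t-r+1)+(l-t-r),$$
and $|T-i|=t+1\ge3$ when $r=1$. So any two sets $C,C'$ whose parts in $W$ differ by at most one exchange of points have a common neighbour $D$. It follows that all sets $C$ have the same colour. Every $D$ has a neighbour, so it has that colour too.

If the colour is $i$, the shift changed nothing. If it is $j$, then $(\mathcal A,\mathcal B)$ is the pair of the same form defined by $T-i+j$. ∎

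## 4. Different ground sets

By symmetry, assume $n>m$. We may also assume $\mathcal B\ne\emptyset$, so every member of $\mathcal A$ has at least $t$ points in $[m]$. For each $Z\subseteq[n]\setminus[m]$ with $|Z|\le k-t$, put
$$\mathcal A_Z=\{A\cap[m]:A\in\mathcal A,\ A\setminus[m]=Z\}\subseteq\binom{[m]}{k-|Z|}.$$
The pair $(\mathcal A_Z,\mathcal B)$ satisfies the hypotheses of the Theorem on the single ground set $[m]$. Therefore
$$|\mathcal A||\mathcal B|=\sum_Z|\mathcal A_Z||\mathcal B|\le\sum_Z\binom{m-t}{k-t-|Z|}\binom{m-t}{l-t}=\binom{n-t}{k-t}\binom{m-t}{l-t}.$$

If equality holds, every pair $(\mathcal A_Z,\mathcal B)$ is of the form (i) or (ii). Since $m>l$, the intersection of all members of $\mathcal B$ is $T$ in case (i) and is empty in case (ii). So either all these pairs are of the form (i) with the same $T$, or all are of the form (ii).

In the latter case, $Z=\emptyset$ gives $k=l>t$, and then $Z=\{n\}$ gives $k-1=l$, which is absurd. So $(\mathcal A,\mathcal B)$ is of the form (i), and such pairs clearly attain the bound. This completes the proof of the Theorem for $t\ge3$. ∎

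## 5. The case $t=2$

The assumption $t\ge3$ was used only at the end of Step 3. It remains to exclude $u\ge2$ when $t=2$.

In this case (7) reads $3u<4+2v$. With $v\le u$, this forces $u=v\in\{2,3\}$. Then $s=2u+2$, $d\ge u$ and $|\mathcal E|\le\binom{2u+1}u$. By (1) and (5), $a\le(d-1)/d$.

Put $f(x,y)=\frac{xy}{(x+y)(x+y-1)}$, so that $\binom{x+y-2}{x-1}=f(x,y)\binom{x+y}x$. Since $|\mathcal A|=(1+a)|\mathcal E|\binom{n-2-2u}{k-2-u}$,
$$\frac{|\mathcal A|}{|\mathcal S_k|}\le\frac{2d-1}d\binom{2u+1}u\prod_{j=0}^{u-1}f(k-2-j,\ n-k-j).$$

The function $f$ is symmetric, and
$$\frac{f(x,y+1)}{f(x,y)}=1+\frac{x-y-1}{y(x+y+1)}.$$
So on integers $1\le x\le y$ it is nondecreasing in $x$ and decreasing in $y$. As $k-2\le d$ and $n-k\ge2d+1$, the $j$th factor of the product is at most $f_j=f(d-j,\,2d+1-j)$. We have
$$f_0=\frac{2d+1}{3(3d+1)},\qquad f_1=\frac{2d(d-1)}{(3d-1)(3d-2)}<\frac{2d}{3(3d-1)},\qquad f_2=\frac{(d-2)(2d-1)}{(3d-3)(3d-4)}<\frac29.$$
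Since $\binom52=10$ and $\binom73\cdot\frac29<10$, both $u=2$ and $u=3$ give
$$\frac{|\mathcal A|}{|\mathcal S_k|}\le10\cdot\frac{2d-1}d\,f_0f_1<\frac{20}9\cdot\frac{4d^2-1}{9d^2-1}<\frac{80}{81}.$$
Because $u=v$, the same argument gives $|\mathcal B|<|\mathcal S_l|$. This contradicts extremality, and the Theorem holds for $t=2$ as well. ∎
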